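\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\len}{length}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[Reconstruction and linearity]{Intermediate Fields of Inseparable Extensions:\\ Reconstruction and Linearity}
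\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finite field extension $F/K$ cannot be generated by two elements, then the field $F$ is determined by the abstract poset of intermediate fields. We also find all finite purely inseparable extensions which admit a linear Galois theory like Jacobson's.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
By a theorem of Steinitz \cite{St}, a finite field extension $F/K$ has a primitive element exactly when it has finitely many intermediate fields. If $F/K$ is separable, these fields correspond to an interval in the subgroup lattice of a finite group, and their poset retains almost nothing of $F$. An inseparable extension can need any number of generators. As soon as it needs two, the poset is infinite.

Describing this poset is the task of purely inseparable Galois theory. Jacobson \cite{Ja} did so for extensions of exponent one, using vector spaces of derivations. Sweedler \cite{Sw}, Gerstenhaber--Zaromp \cite{GZ} and Chase \cite{Ch} treated modular extensions by means of higher derivations. Brantner and Waldron \cite{BW} obtained a correspondence for all finite purely inseparable extensions, replacing vector spaces by chain complexes. Two basic questions remain. How much of the extension does the poset remember? And was it necessary to leave linear algebra in order to describe it?

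Theorems \ref{thm:main} and \ref{thm:linear} answer these questions. From three generators on, the poset remembers the whole field $F$. A linear theory exists if and only if $KF^p/K$ can be generated by two elements.

\subsection{Background}
We will study the following objects.

\begin{definition}[Intermediate fields]
For an algebraic extension $F/K$, let $\LL(F/K)$ be the set of fields $K\subset E\subset F$ which are finite over $K$, ordered by inclusion. A field $N\in\LL(F/K)$ is \textit{wide} if it cannot be generated over $K$ by two elements.
\end{definition}

The poset $\LL(F/K)$ is a lattice under compositum and intersection. Wide fields exist only in characteristic $p>0$. We say that $F/K$ has \textit{exponent one} if $F^p\subset K$.

\begin{theorem}[Jacobson \cite{Ja}]\label{thm:jacobson}
Let $F/K$ be finite of exponent one. Then $E\mapsto\Der_E(F)$ is an order-reversing bijection from $\LL(F/K)$ onto the set of $F$-subspaces of $\Der_K(F)$ which are closed under commutators and $p$-th powers. Its inverse takes fields of constants, and $\dim_F\Der_E(F)=\log_p[F:E]$.
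\end{theorem}

This theorem turns composita into intersections and degrees into dimensions. We isolate these two features, and allow any abelian category in place of vector spaces.

\begin{definition}[Linear Galois theories]\label{def:linear}
A \textit{linear Galois theory} for a finite purely inseparable extension $F/K$ consists of an object $\fg$ of an abelian category and subobjects $\fg(E)\subset\fg$, for $E\in\LL(F/K)$, such that
$$\fg(EE')=\fg(E)\cap\fg(E')\qquad\text{and}\qquad\len\fg(E)=\log_p[F:E].$$
\end{definition}

These conditions imply that $\fg(E)\subset\fg(E')$ if and only if $E'\subset E$. One might hope to satisfy them in higher exponent with modules over Witt vectors, or with finite commutative group schemes. Waterhouse's analogy between inseparable extensions and abelian $p$-groups \cite{Wa} points in this direction. The known general correspondences are of other kinds. They use algebras of operators, as in the Jacobson--Bourbaki theorem and in \cite{Gr}, or the partition Lie algebroids of \cite{BW}.

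Fields have been reconstructed before from other combinatorial data. Evans and Hrushovski \cite{EH} recover an extension of algebraically closed fields of transcendence degree at least five from its lattice of algebraically closed intermediate fields. Gismatullin \cite{Gi} extends this to arbitrary fields, up to perfect closure. These lattices are trivial for algebraic extensions.

Another line of work starts from the multiplicative group. Baeza and Moresi \cite{BM} recover a field $F$ of characteristic two with $[F:F^2]>2$ from its Witt ring. Bogomolov--Tschinkel \cite{BT} and Cadoret--Pirutka \cite{CP} recover function fields from Milnor $K$-theory, and \cite{OA} does so modulo the characteristic. In our setting no group is given, and the fields need not be finitely generated over anything perfect. The closest statement in spirit is Baer's theorem on subgroup lattices of abelian groups \cite{Ba}.

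\subsection{Techniques}
Suppose that $F/K$ has exponent one. A field $K(x)$ of degree $p$ gives the line $F\,dx$ in $\Omega_{F/K}$. Most lines are not of this form, so the fundamental theorem of projective geometry does not apply. However, the first step in its usual proof \cite{Ar,Fa} needs only an additive group of vectors. We use it to lift an arbitrary linear representation of $\LL(F/K)$ to an additive map on $F$. The relation $xy\in K(x,y)$ then forces this map to be a derivation along a field homomorphism $\sigma$.

If the representation comes from a second extension, it remains to see that $\sigma$ induces the given map of lattices. We deduce this from the Frobenius integrability condition $\omega\wedge d\omega=0$, and exclude one degenerate case using the contact form $dz+x\,dy$. Differential forms also play a role in \cite{CP}, following an idea of Rovinsky. General extensions are handled by gluing intervals of exponent one.

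In exponent two, the same lifting argument applies to both the additive and the multiplicative group, and the two lifts contradict each other. This resembles Ingleton's use of the Fano and non-Fano planes \cite{In}. When the contradiction is not available, we construct a linear theory by replacing the subschemes $\operatorname{Spec}(\overline F\otimes_EF)$ with groups defined by additive equations. Modules of such equations are familiar from Dieudonn\'e theory, and Lindstr\"om \cite{Li} used them to linearise certain algebraic matroids.

\subsection{Statement of Results}
Our main result holds for arbitrary algebraic extensions.

\begin{theorem}[Reconstruction theorem]\label{thm:main}
Let $F/K$ and $F'/K'$ be algebraic field extensions, and let $\varphi:\LL(F/K)\to\LL(F'/K')$ be an isomorphism of posets. Assume that $\LL(F/K)$ contains a wide field, and let $p$ be the characteristic of $K$.
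\begin{enumerate}
\item There is a unique isomorphism of fields $\sigma:F\to F'$ such that $\varphi(E)=\sigma(E)$ whenever $KN^p\subset E\subset N$ for some wide field $N$. In particular, this equation holds for all wide $E$.
\item If $[F\cap K^{1/p}:K]\geq p^3$, then $\sigma(K)=K'$ and $\varphi(E)=\sigma(E)$ for all $E\in\LL(F/K)$.
\end{enumerate}
\end{theorem}

Part (2) applies to every tensor product of at least three nontrivial simple purely inseparable extensions, provided it is a field. Two generators do not suffice in (1), and the extra hypothesis in (2) cannot be dropped; see Examples \ref{ex:two} and \ref{ex:socle}. Theorem \ref{thm:hom} treats embeddings of lattices.

The absolute case resembles the Neukirch--Uchida theorem for number fields, but it needs no arithmetic hypothesis.

\begin{corollary}\label{cor:absolute}
Let $K$ and $K'$ be fields of characteristic $p$ with $[K:K^p]\geq p^3$.
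\begin{enumerate}
\item For $1\leq e\leq\infty$, every isomorphism $\LL(K^{1/p^e}/K)\cong\LL(K'^{\,1/p^e}/K')$ is induced by a unique isomorphism $K\cong K'$.
\item Every isomorphism $\LL(\overline K/K)\cong\LL(\overline{K'}/K')$ is induced by a unique isomorphism of algebraic closures carrying $K$ onto $K'$.
\end{enumerate}
\end{corollary}

A \textit{foliation} on a normal variety is a saturated subsheaf of the tangent sheaf which is closed under commutators and $p$-th powers.

\begin{corollary}\label{cor:foliations}
Let $X$ and $X'$ be normal varieties over perfect fields of characteristic $p$, with $\dim X\geq3$. Every isomorphism between their posets of foliations is induced by a unique isomorphism of their function fields, regarded as abstract fields.
\end{corollary}

The fundamental theorem of \cite{BW} identifies $\LL(F/K)^{\mathrm{op}}$, for $F/K$ finite and purely inseparable, with an $\infty$-category of partition Lie algebroids. Under the hypothesis of Theorem \ref{thm:main}(2), this $\infty$-category therefore determines $F/K$ without reference to the underlying chain complexes.

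Our second result decides when a linear theory exists.

\begin{theorem}[Linearity theorem]\label{thm:linear}
A finite purely inseparable extension $F/K$ admits a linear Galois theory if and only if $KF^p$ can be generated over $K$ by two elements.
\end{theorem}

For example, let $F$ be the function field of a $d$-dimensional variety over a perfect field. Then $F/F^{p^e}$ admits a linear Galois theory if and only if $e\leq1$ or $d\leq2$. The theories we construct take values in finite commutative group schemes. We do not characterise which subgroup schemes occur. In exponent one, Theorem \ref{thm:rigid} shows that every linear representation of the lattice comes from K\"ahler differentials once the degree is at least $p^3$.

\section{Preliminaries}
We collect the facts about inseparable extensions that we will use.

\subsection{Differentials and generators}
Let $F/K$ have exponent one. By the theory of $p$-bases, we have
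\begin{equation}\label{eq:rank}
\log_p[K(x_1,\dots,x_m):K]=\dim_F(F\,dx_1+\dots+F\,dx_m)
\end{equation}
for all $x_1,\dots,x_m\in F$, where the differentials are taken in $\Omega_{F/K}$. In particular, $dx=0$ if and only if $x\in K$.

For any finite extension $E/K$, put $n(E/K)=\dim_E\Omega_{E/K}$. In characteristic $p$, this number equals $\log_p[E:KE^p]$. By a theorem of Becker and MacLane \cite{BMac}, the extension $E/K$ can be generated by $m\geq1$ elements if and only if $n(E/K)\leq m$. Thus $E$ is wide if and only if $n(E/K)\geq3$.

\begin{lemma}\label{lem:monotone}
If $K\subset E\subset N$ are finite extensions in characteristic $p$, then $n(E/K)\leq n(N/K)$.
\end{lemma}
\begin{proof}
We have $[N:KN^p]\,[KN^p:KE^p]=[N:E]\,[E:KE^p]$ and $[KN^p:KE^p]\leq[N^p:E^p]=[N:E]$.
\end{proof}

\subsection{Embeddings of lattices}
An extension $A/B$ is \textit{minimal} if it has exactly two intermediate fields. Minimal extensions are simple.

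\begin{definition}[Embeddings]
A map $\varphi:\LL(F/K)\to\LL(F'/K')$ is an \textit{embedding} if $\varphi(K)=K'$ and $\varphi$ preserves composita, intersections and minimal extensions.
\end{definition}

Every isomorphism of posets is an embedding. An embedding is strictly increasing. It is therefore injective, since $\varphi(E)=\varphi(E')$ implies $\varphi(E\cap E')=\varphi(EE')$.

\begin{lemma}[Detecting exponent one]\label{lem:detect}
Let $\varphi$ be an embedding, and let $B\subset N$ in $\LL(F/K)$ be an extension of exponent one and degree at least $p^2$. Then $K'$ has characteristic $p'>0$, the extension $\varphi(N)/\varphi(B)$ has exponent one, and $\log_{p'}[\varphi(E):\varphi(B)]=\log_p[E:B]$ for all $B\subset E\subset N$.
\end{lemma}
\begin{proof}
Let $A\subset N$ have degree $p$ over $B$, and choose $A\subset C\subset N$ with $[C:B]=p^2$. Write $B'\subset A'\subset C'$ for the images of $B\subset A\subset C$. As $C/B$ is not simple, it has infinitely many intermediate fields. So does $C'/B'$, whence $n(C'/B')\geq2$. In the exact sequence
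$$C'\otimes_{A'}\Omega_{A'/B'}\to\Omega_{C'/B'}\to\Omega_{C'/A'}\to0,$$
the term $\Omega_{C'/A'}$ has dimension at most one, so $\Omega_{A'/B'}\neq0$. Thus $p'>0$ and $B'A'^{\,p'}\neq A'$. Since $A'/B'$ is minimal, it has exponent one.

The field $\varphi(N)$ is the compositum of the fields $A'$, so it has exponent one over $\varphi(B)$. Both logarithms in the statement are now lengths of maximal chains, and $\varphi$ preserves these.
\end{proof}

\subsection{Truncated polynomial algebras}
We will need the following structure theorem.

\begin{theorem}[Pickert \cite{Pi}, Rasala \cite{Ra}]\label{thm:pickert}
If $F/E$ is finite and purely inseparable, there are powers $q_i>1$ of $p$ and an isomorphism of $\overline F$-algebras $\overline F\otimes_EF\cong\overline F[s_1,\dots,s_r]/(s_1^{q_1},\dots,s_r^{q_r})$.
\end{theorem}

\begin{remark}\label{rem:truncated}
We record two consequences.
\begin{enumerate}
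\item The subalgebra $\overline F\otimes_EEF^p$ is generated by the $s_i^p$, and its embedding dimension is $n(EF^p/E)$. So $n(EF^p/E)$ is the number of indices with $q_i\geq p^2$.
\item Suppose that a quotient $R/I$ of a power series ring in $n$ variables has the form in Theorem \ref{thm:pickert}. Lift $s_1,\dots,s_r$ to $R$, and complete them to a regular system of parameters by elements $s_{r+1},\dots,s_n$ of $I$. Then $I=(s_1^{q_1},\dots,s_n^{q_n})$, where $q_i=1$ for $i>r$.
\end{enumerate}
\end{remark}

\section{Linear Galois Theories}
In this section, we classify the linear representations of $\LL(F/K)$ in exponent one and prove Theorem \ref{thm:linear}. Only the first two subsections are needed for Theorem \ref{thm:main}.

\subsection{Additive lifts}
The next two lemmas adapt standard steps in the proof of the fundamental theorem of projective geometry.

Let $A$ be an abelian group, and let $\delta$ be an additive map from $A$ to a vector space. Assume that its image spans a subspace of dimension at least three. We call elements of $A$ \textit{independent} if their images are linearly independent. Every independent pair then extends to an independent triple.

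\begin{lemma}[Lifting]\label{lem:lift}
Let $M$ be a module over a ring. For each $a\in A$ with $\delta a\neq0$, let $M(a)\subset M$ be a submodule. Assume that
\begin{enumerate}
\item the sum $M(a)+M(b)+M(c)$ is direct whenever $a,b,c$ are independent;
\item $M(a)+M(a+b)=M(a)+M(b)$ whenever $a,b$ are independent.
\end{enumerate}
Then there are a module $M_0$ and isomorphisms $s_a:M_0\to M(a)$ such that $s_{a+b}=s_a+s_b$ whenever $a,b$ are independent.
\end{lemma}
\begin{proof}
For independent $a,b$, the submodule $M(a+b)$ is a complement to each summand of $M(a)\oplus M(b)$. It is therefore the graph of an isomorphism $t_{b,a}:M(a)\to M(b)$, and $t_{a,b}=t_{b,a}^{-1}$.

Let $a,b,c$ be independent. The module $M(a+b+c)$ is the graph of $t_{c,a+b}$ and also the graph of $t_{b,a+c}$. Comparing components in $M(a)\oplus M(b)\oplus M(c)$, we find
\begin{equation}\label{eq:triple}
M(a+b+c)=\{u+t_{b,a}u+t_{c,a}u\ |\ u\in M(a)\}.
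\end{equation}
This module lies in $M(a)\oplus M(b+c)$, so $t_{b,a}u+t_{c,a}u\in M(b+c)$. In other words,
\begin{equation}\label{eq:cocycle}
t_{c,b}\,t_{b,a}=t_{c,a}.
\end{equation}
The same equation holds if $a,b,c$ are pairwise independent and their images span a plane. Indeed, choose $e$ with $\delta e$ outside this plane. Then
$$t_{c,b}\,t_{b,a}=t_{c,e}\,t_{e,b}\,t_{b,e}\,t_{e,a}=t_{c,e}\,t_{e,a}=t_{c,a}.$$

Fix independent elements $e_1,e_2,e_3$. Put $M_0=M(e_1)$, $r_1=\mathrm{id}$, and $r_i=t_{e_i,e_1}$ for $i=2,3$. Any $a$ with $\delta a\neq0$ is independent of at least two of the $e_i$. For such an index $i$, set $s_a=t_{a,e_i}r_i$. By \eqref{eq:cocycle}, this does not depend on $i$. If $a,b$ are independent, one index serves for both, and \eqref{eq:cocycle} gives $s_b=t_{b,a}s_a$.

Finally, extend an independent pair $a,b$ to an independent triple $a,b,c$, and let $v\in M_0$. The element $s_{a+b}v+s_cv$ lies in $M(a+b+c)$. By \eqref{eq:triple}, so does $s_av+s_bv+s_cv$. Their difference lies in $M(a+b+c)\cap M(a+b)=0$.
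\end{proof}

\begin{lemma}[Proportionality]\label{lem:prop}
Let $f,g$ be additive maps from an abelian group to a left vector space over a division ring $D$. Suppose that $f(a)\in D\,g(a)$ for all $a$, and that the image of $g$ spans a subspace of dimension at least two. Then $f=\lambda g$ for a unique $\lambda\in D$.
\end{lemma}
\begin{proof}
If $g(a)\neq0$, write $f(a)=\lambda_ag(a)$. If $g(a)$ and $g(b)$ are linearly independent, additivity gives $\lambda_a=\lambda_{a+b}=\lambda_b$. If they span the same line, compare both with a value of $g$ outside this line.
\end{proof}

\subsection{Rigidity in exponent one}
A linear representation of the lattice already contains the field.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $F/K$ have exponent one and degree at least $p^3$. Let $V$ be a left vector space over a division ring $D$. Suppose we are given subspaces $\ell(x)\subset V$, for $x\in F$, such that
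$$\dim_D\big(\ell(x)+\ell(y)+\ell(z)\big)=\log_p[K(x,y,z):K]\qquad\text{for all }x,y,z\in F.$$
Then there are a ring homomorphism $\sigma:F\to D$ and an additive map $\Phi:F\to V$ with
$$\ell(x)=D\,\Phi(x)\qquad\text{and}\qquad\Phi(xy)=\sigma(x)\Phi(y)+\sigma(y)\Phi(x).$$
\end{theorem}
\begin{proof}
By assumption, $\ell(x)$ is zero for $x\in K$ and a line otherwise. Moreover, $\ell(z)\subset\ell(x)+\ell(y)$ if and only if $z\in K(x,y)$. In particular, $\ell(x)$ depends only on $dx\in\Omega_{F/K}$.

Apply Lemma \ref{lem:lift} to the subgroup $dF\subset\Omega_{F/K}$, with $M(dx)=\ell(x)$. Choose $0\neq v\in M_0$. Put $\Phi(x)=s_{dx}(v)$ for $x\notin K$ and $\Phi(x)=0$ for $x\in K$. Then $\ell(x)=D\Phi(x)$. We have $\Phi(x+y)=\Phi(x)+\Phi(y)$ if $dx$ and $dy$ are independent or if one of them vanishes. In the remaining case, choose $z\notin K(x,y)$ and compute
$$\Phi(x+y)+\Phi(z)=\Phi(x+y+z)=\Phi(x)+\Phi(y+z)=\Phi(x)+\Phi(y)+\Phi(z).$$
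So $\Phi$ is additive.

Fix $x\in F$. For every $u\in F$ we have $xu\in K(x,u)$, and so $\Phi(xu)\in\ell(x)+D\Phi(u)$. Apply Lemma \ref{lem:prop} to the maps $u\mapsto\Phi(xu)$ and $u\mapsto\Phi(u)$, with values in $V/\ell(x)$. We obtain a unique $\sigma(x)\in D$ such that
\begin{equation}\label{eq:sigma}
\Phi(xu)\equiv\sigma(x)\Phi(u)\mod\ell(x)\qquad\text{for all }u\in F.
\end{equation}
Clearly $\sigma(1)=1$. Given $x,y\in F$, choose $u\notin K(x,y)$. The subspace $\ell(x)+\ell(y)$ contains $\ell(x+y)$ and $\ell(xy)$, but not $\Phi(u)$. Modulo this subspace, we have
\begin{align*}
\sigma(x+y)\Phi(u)&\equiv\Phi(xu)+\Phi(yu)\equiv(\sigma(x)+\sigma(y))\Phi(u),\\
\sigma(xy)\Phi(u)&\equiv\Phi(xyu)\equiv\sigma(x)\Phi(yu)\equiv\sigma(x)\sigma(y)\Phi(u).
\end{align*}
Hence $\sigma$ is a ring homomorphism.

By \eqref{eq:sigma}, the vector $\Phi(xy)-\sigma(x)\Phi(y)-\sigma(y)\Phi(x)$ lies in $\ell(x)\cap\ell(y)$. It therefore vanishes for $y\notin K(x)$. It is additive in $y$, and such elements $y$ generate the additive group of $F$. So it vanishes for all $y$.
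\end{proof}

\subsection{An obstruction in exponent two}
We now prove that the condition in Theorem \ref{thm:linear} is necessary.

\begin{proposition}\label{prop:nogo}
Let $F/K$ be finite and purely inseparable with $n(KF^p/K)\geq3$. Then $F/K$ admits no linear Galois theory.
\end{proposition}
\begin{proof}
Put $B=KF^{p^2}$. By assumption, there are $x,y,z\in F$ with $[B(x^p,y^p,z^p):B]=p^3$. Let $N=B(x,y,z)$, so that $BN^p=B(x^p,y^p,z^p)$. Lemma \ref{lem:monotone} gives $n(N/B)=3$, and hence $[N:B]=p^6$.

Call elements of $N$ independent if their differentials in $\Omega_{N/B}$ are linearly independent. An independent triple generates $N$ over $BN^p$, hence also over $BN^{p^2}=B$. Every element of $N$ has degree at most $p^2$ over $B$. It follows that any $m$ independent elements generate an extension of $B$ of degree exactly $p^{2m}$.

Suppose that $\fg$ is a linear Galois theory. For $B\subset E\subset N$, regard $M(E)=\fg(B)/\fg(E)$ as a subobject of $\fg(B)$ in the opposite category. These subobjects are distinct, and
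$$M(EE')=M(E)+M(E'),\qquad\len M(E)=\log_p[E:B].$$
Write $M(u)=M(B(u))$. Comparing lengths, we see that $M(u)+M(v)+M(w)$ is direct for independent $u,v,w$. By the Freyd--Mitchell theorem, a small abelian subcategory containing all these objects admits a faithful exact functor to a category of modules. This functor preserves sums, directness and distinctness of subobjects. We will use nothing else, so we may assume that the $M(E)$ are modules.

We have $B(u,u+v)=B(u,v)=B(u,uv)$ for $u\neq0$. So Lemma \ref{lem:lift} applies to the group $N$ with $\delta u=du$, and also to the group $N^\times$ with $\delta u=du/u$. Denote the resulting isomorphisms onto $M(u)$ by $s_u$ and $s'_u$. Let $u,v$ be independent. Induction on $j$ gives
$$s_{v+ju}=s_v+j\,s_u\qquad\text{and}\qquad s'_{vu^j}=s'_v+j\,s'_u\qquad(j\geq0).$$
Take $j=p$. The first equation shows that $pM(u)=0$. The second then shows that $M(vu^p)=M(v)$, and so $B(vu^p)=B(v)$. Thus $u^p\in B(v)$, which contradicts $[B(u,v):B]=p^4$.
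\end{proof}

\subsection{Constructing linear Galois theories}
Let $F/K$ be finite and purely inseparable with $n(KF^p/K)\leq2$. By Remark \ref{rem:truncated}(1), we can write $\overline F\otimes_KF$ as a quotient of $\overline F[[x,w,z_3,\dots,z_n]]$, for some $n\geq2$, in such a way that all $z_i^p$ map to zero. Let $\theta$ be an indeterminate and $k$ an algebraic closure of $\overline F(\theta)$. Put $y=w+\theta x$ and
$$R=k[[x,y,z_3,\dots,z_n]],$$
and let $\fm$ be the maximal ideal of $R$. To $E\in\LL(F/K)$ we attach the ideals
$$I_E=\ker(R\to k\otimes_EF)\qquad\text{and}\qquad\fa_E=\{f\in R\ |\ f^p\in I_E\}.$$
Both increase with $E$, and $I_E\subset\fa_E$.

\begin{lemma}[Normal form]\label{lem:normal}
For each $E$, there are powers $a\geq b\geq1$ of $p$ and a series $\gamma\in y\,k[[y]]$ such that
\begin{equation}\label{eq:normal}
\fa_E=\big(y^a,\ (x-\gamma)^b,\ z_3,\dots,z_n\big).
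\end{equation}
Moreover, $\log_p[F:E]=\log_p(ab)+\dim_k\fa_E/(\fm\fa_E+I_E)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:pickert} and Remark \ref{rem:truncated}(2), we have $I_E=(s_1^{q_1},\dots,s_n^{q_n})$ with $q_1\geq\dots\geq q_n$, for a regular system of parameters defined over $\overline F$. The field $EF^p$ is generated over $E$ by two elements, so $q_i\leq p$ for $i\geq3$. Expanding in monomials in the $s_i$, we find
$$\fa_E=(s_1^a,s_2^b,s_3,\dots,s_n),\qquad a=\lceil q_1/p\rceil,\quad b=\lceil q_2/p\rceil.$$
These $n$ generators form a basis of $\fa_E/\fm\fa_E$. The image of $I_E$ is spanned by those $s_i$ with $q_i=1$, so its codimension is the number of indices with $q_i>1$. Since $[F:E]=\prod q_i$, the degree formula follows.

The ideal $\fa_E$ contains the $z_i$. Apply Remark \ref{rem:truncated}(2) to its image modulo the $z_i$, which is defined over $\overline F$. We obtain $\fa_E=(f^a,g^b,z_3,\dots,z_n)$ for a regular system of parameters $f,g$ of $\overline F[[x,w]]$. As $\theta\notin\overline F$, the linear part of $g$ is not a multiple of $y$. By Weierstrass preparation, $g$ is a unit times $x-\gamma$ for some $\gamma\in y\,k[[y]]$. Modulo $g$, the series $f$ is a unit times $y$. Since $a\geq b$ and $a$ is a power of $p$, we may replace $f^a$ by $y^a$.
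\end{proof}

Let $\cA\subset R$ be the set of additive power series, that is, of series in which only monomials $x^{p^j}$, $y^{p^j}$ and $z_i^{p^j}$ with $j\geq0$ occur. Let $\Lambda$ be the skew power series ring over $k$ in a variable $\tau$ with $\tau c=c^p\tau$. Setting $\tau f=f^p$ makes $\cA$ a free left $\Lambda$-module with basis $x,y,z_3,\dots,z_n$. For $f\in R$, let $f^+\in\cA$ be obtained by deleting all other monomials. The map $f\mapsto f^+$ is $k$-linear and commutes with $p$-th powers.

\begin{construction}[Additive models]
Given an ideal $\fa$ with a presentation of the form \eqref{eq:normal}, let $P(\fa)\subset\cA$ be the $\Lambda$-submodule generated by
$$y^a,\ (x-\gamma^+)^b,\ z_3,\dots,z_n.$$
The elements $y,\,x-\gamma^+,\,z_3,\dots,z_n$ form a basis of $\cA$. So $P(\fa)$ is free on the displayed generators, and $\cA/P(\fa)$ has length $\log_p(ab)$. Matching these generators with those in \eqref{eq:normal} defines a $k$-linear isomorphism
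$$\iota:\fa/\fm\fa\to P(\fa)/\tau P(\fa).$$
\end{construction}

\begin{lemma}[Naturality]\label{lem:natural}
Let $\fa\subset\fa'$ be ideals with presentations of the form \eqref{eq:normal}. Then $P(\fa)\subset P(\fa')$, and the isomorphisms $\iota$ commute with the maps induced by the two inclusions. In particular, $P(\fa)$ and $\iota$ do not depend on the presentation.
\end{lemma}
\begin{proof}
Let the presentations be given by $(a,b,\gamma)$ and $(a',b',\gamma')$. Setting $y$ and the $z_i$ to zero shows that $b\geq b'$. Since $\fa'\cap k[[y]]=(y^{a'})$, we have $a\geq a'$, and the series
$$\eta=(\gamma'-\gamma)^b=(x-\gamma)^b-(x-\gamma')^b$$
is divisible by $y^{a'}$. Let $c$ be the coefficient of $y^{a'}$ in $\eta$. Put $\epsilon_1=1$ if $a=a'$ and $\epsilon_1=0$ otherwise, and define $\epsilon_2$ in the same way from $b$ and $b'$. The map $\fa/\fm\fa\to\fa'/\fm\fa'$ fixes the $z_i$, and it sends
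$$y^a\mapsto\epsilon_1y^{a'},\qquad(x-\gamma)^b\mapsto\epsilon_2(x-\gamma')^{b'}+c\,y^{a'}.$$
On the additive side, we have $(x-\gamma^+)^b=(x-\gamma'^{\,+})^b+\eta^+$. As $a'$ is a power of $p$, the series $\eta^+$ lies in $(c+\tau\Lambda)y^{a'}$. So $P(\fa)\subset P(\fa')$, and the induced map modulo $\tau$ has the same matrix.
\end{proof}

Define $M(E)\subset P(\fa_E)$ to be the preimage of the subspace $\iota\big((I_E+\fm\fa_E)/\fm\fa_E\big)$. This is a $\Lambda$-submodule, and $\iota$ induces an isomorphism
\begin{equation}\label{eq:quotient}
\fa_E/(\fm\fa_E+I_E)\cong P(\fa_E)/M(E).
\end{equation}
By Lemma \ref{lem:normal}, we therefore have
\begin{equation}\label{eq:length}
\len\cA/M(E)=\log_p[F:E].
\end{equation}
Lemma \ref{lem:natural} has the following consequence for $E\subset E'$:
\begin{equation}\label{eq:transfer}
\text{if $g\in\fa_E\cap I_{E'}$ and $h\in P(\fa_E)$ lifts $\iota(g)$, then $h\in M(E')$.}
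\end{equation}
Taking $g\in I_E$, we see that $M(E)\subset M(E')$.

\begin{lemma}\label{lem:square}
If $E_1$ and $E_2$ are distinct extensions of $E$ of degree $p$ inside $F$, then $M(E_1E_2)=M(E_1)+M(E_2)$.
\end{lemma}
\begin{proof}
Write $E_i=E(u_i)$, and lift $1\otimes u_i-u_i\otimes1\in k\otimes_KF$ to an element $g_i\in R$. Then $g_i\in\fa_E\cap I_{E_i}$. We claim that $g_1$ and $g_2$ are linearly independent modulo $\fm\fa_E+I_E$. Granting this, \eqref{eq:quotient} and \eqref{eq:transfer} show that $(M(E_1)+M(E_2))/M(E)$ has length at least two. It is contained in $M(E_1E_2)/M(E)$, which has length two by \eqref{eq:length}. The lemma follows.

To prove the claim, suppose that $g=c_1g_1+c_2g_2$ lies in $\fm\fa_E+I_E$, with $c_i\in k$. Its image in the local ring $C=k\otimes_EF$ is then a sum $\sum m_jf_j$, where each $m_j$ is nilpotent and $f_j^p=0$. Since $[E^p(u_1^p,u_2^p):E^p]=p^2$, there is a derivation $D$ of $E$ with $D(u_1^p)=1$ and $D(u_2^p)=0$. Make the dual numbers $k[\varepsilon]$ into an $E$-algebra by $e\mapsto e+\varepsilon D(e)$, and put $\widetilde C=k[\varepsilon]\otimes_EF$. This algebra is free over $k[\varepsilon]$ and reduces to $C$, so $\varepsilon\widetilde C\cong C$.

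The $p$-th power of an element of $\widetilde C$ depends only on its image in $C$. In $\widetilde C$, we have $(1\otimes u_i-u_i\otimes1)^p=\varepsilon D(u_i^p)$. So any lift of the image of $g$ has $p$-th power $\varepsilon c_1^p$. On the other hand, lifts of the $f_j$ have their $p$-th powers in $\varepsilon\widetilde C$, and lifts of the $m_j$ are nilpotent. So $\varepsilon c_1^p$ is $\varepsilon$ times a nilpotent element. This forces $c_1=0$, and $c_2=0$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Necessity is Proposition \ref{prop:nogo}. For sufficiency, we show that $M(EE')=M(E)+M(E')$ for all $E$ and $E'$.

Suppose first that $E$ has degree $p$ over a field $E_0\in\LL(F/K)$ contained in $E'$. We use induction on $[E':E_0]$. There is nothing to prove if $E'=E_0$ or $E\subset E'$. Otherwise, choose $E_0\subset E''\subset E'$ with $[E':E'']=p$. Then $EE''$ and $E'$ are distinct extensions of $E''$ of degree $p$. Lemma \ref{lem:square} and the induction hypothesis give
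$$M(EE')=M(EE'')+M(E')=M(E)+M(E').$$
In general, choose a chain $E\cap E'=E_0\subset\dots\subset E_r=E$ with steps of degree $p$. The first case gives $M(E_{i+1}E')=M(E_{i+1})+M(E_iE')$, and the assertion follows by induction on $i$.

Now regard $\fg(E)=\cA/M(E)$ as a subobject of $\cA/M(K)$ in the opposite of the category of $\Lambda$-modules. By what we have just proved and by \eqref{eq:length}, this is a linear Galois theory.
\end{proof}

\begin{remark}
Geometrically, $M(E)$ cuts out a subgroup scheme $G_E$ of order $[F:E]$ in the formal additive group $\widehat{\mathbb G}_a^n$ over $k$, and $G_{EE'}=G_E\cap G_{E'}$.
\end{remark}

\section{The Reconstruction Theorem}
In exponent one, Theorem \ref{thm:rigid} attaches a field homomorphism to any embedding of lattices. We first show that this homomorphism induces the embedding, and then pass to general extensions.

\subsection{Extensions of exponent one}
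Intersections of intermediate fields are governed by the following form of the Frobenius integrability theorem.

\begin{lemma}[Integrability]\label{lem:integrable}
Let $F/K$ have exponent one. Let $E_1,E_2\subset F$ have degree $p^2$ over $K$, with $[E_1E_2:K]=p^3$. Let $\omega$ span the line $F\,dE_1\cap F\,dE_2$ in $\Omega_{F/K}$. Then $E_1\cap E_2\neq K$ if and only if $\omega\wedge d\omega=0$.
\end{lemma}
\begin{proof}
Multiplying $\omega$ by $f$ multiplies $\omega\wedge d\omega$ by $f^2$. By \eqref{eq:rank}, the de Rham complex of $E_1E_2/K$ embeds into that of $F/K$. We may therefore assume that $F=E_1E_2$.

If $u\in E_1\cap E_2$ is not in $K$, we can take $\omega=du$. Conversely, suppose that $\omega\wedge d\omega=0$. The annihilator of $\omega$ is $\fg=\Der_{E_1}(F)+\Der_{E_2}(F)$. The form $d\omega$ is divisible by $\omega$, so $\omega([D,D'])=-d\omega(D,D')=0$ for $D,D'\in\fg$. Thus $\fg$ is closed under commutators. For $D_i\in\Der_{E_i}(F)$, Jacobson's formula expresses $(D_1+D_2)^p-D_1^p-D_2^p$ through iterated commutators of $D_1$ and $D_2$. So $\fg$ is also closed under $p$-th powers. Since $\fg\neq\Der_K(F)$, Theorem \ref{thm:jacobson} shows that its field of constants $E_1\cap E_2$ differs from $K$.
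\end{proof}

\begin{proposition}\label{prop:one}
Let $F/K$ and $F'/K'$ be finite extensions of exponent one, in positive characteristics which may a priori differ, with $[F:K]\geq p^3$. For every embedding $\varphi:\LL(F/K)\to\LL(F'/K')$, there is a homomorphism $\sigma:F\to F'$ with $\sigma(K)\subset K'$ and $\varphi(E)=K'\sigma(E)$ for all $E$.
\end{proposition}
\begin{proof}
For $x\in F$, let $\ell(x)\subset\Omega_{F'/K'}$ be the $F'$-span of the differentials of the elements of $\varphi(K(x))$. The map $\varphi$ preserves composita and lengths of maximal chains. By \eqref{eq:rank}, the subspaces $\ell(x)$ therefore satisfy the hypothesis of Theorem \ref{thm:rigid}. We obtain a homomorphism $\sigma:F\to F'$ and a map $\Phi:F\to\Omega_{F'/K'}$ as in that theorem.

We first compare $\Phi(x)$ with $d\sigma(x)$. Each $\Phi(x)$ has the form $f\,dg$, so $\Phi(x)\wedge d\Phi(x)=0$. Since $\Phi$ is additive, it follows that
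\begin{equation}\label{eq:polar}
\Phi(w)\wedge d\Phi(x)+\Phi(x)\wedge d\Phi(w)=0\qquad\text{for all }w,x\in F.
\end{equation}
Differentiating the Leibniz rule gives $d\Phi(xy)=\sigma(x)\,d\Phi(y)+\sigma(y)\,d\Phi(x)+\Theta(x,y)$, where
$$\Theta(x,y)=d\sigma(x)\wedge\Phi(y)+d\sigma(y)\wedge\Phi(x).$$
Take \eqref{eq:polar} for the pair $(w,xy)$. Subtract $\sigma(x)$ times the equation for $(w,y)$ and $\sigma(y)$ times the equation for $(w,x)$. What remains is $\Phi(w)\wedge\Theta(x,y)=0$, for every $w$. A $2$-form whose products with three linearly independent $1$-forms vanish is zero. Hence $\Theta(x,y)=0$.

Multiplying this equation by $\Phi(x)$ gives $d\sigma(x)\wedge\Phi(x)\wedge\Phi(y)=0$ for all $y$, and so $d\sigma(x)\wedge\Phi(x)=0$. If $\Phi(x)=0$, the equation $\Theta(x,y)=0$ gives $d\sigma(x)\wedge\Phi(y)=0$ for all $y$, and so $d\sigma(x)=0$. In all cases, $d\sigma(x)\in F'\Phi(x)$. By Lemma \ref{lem:prop}, there is $\lambda\in F'$ with
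$$d\sigma(x)=\lambda\,\Phi(x)\qquad\text{for all }x\in F.$$

We next show that $\lambda\neq0$. Choose $x,y,z\in F$ with independent differentials, and put $E_1=K(y,z)$ and $E_2=K(x,z+xy)$. The line $F\,dE_1\cap F\,dE_2$ is spanned by
$$\omega=dz+x\,dy=d(z+xy)-y\,dx.$$
As $\omega\wedge d\omega=dz\wedge dx\wedge dy\neq0$, Lemma \ref{lem:integrable} gives $E_1\cap E_2=K$. Hence $\varphi(E_1)\cap\varphi(E_2)=K'$. The corresponding line for $\varphi(E_1)$ and $\varphi(E_2)$ is spanned by
$$\omega'=\Phi(z)+\sigma(x)\Phi(y)=\Phi(z+xy)-\sigma(y)\Phi(x),$$
so Lemma \ref{lem:integrable} gives $\omega'\wedge d\omega'\neq0$. If $\lambda$ were zero, we would have $d\omega'=d\Phi(z)+\sigma(x)\,d\Phi(y)$. Then $\omega'\wedge d\omega'$ would vanish, by \eqref{eq:polar} and the identity $\Phi(u)\wedge d\Phi(u)=0$. So $\lambda\neq0$.

Thus $d\sigma(x)$ spans $\ell(x)$. By \eqref{eq:rank}, we conclude that $K'(\sigma(x))=\varphi(K(x))$ for all $x\in F$. The proposition follows on taking composita.
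\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $F'/K'$ have exponent one, and let $\sigma_1,\sigma_2:E\to F'$ be homomorphisms of fields. Suppose that $K'(\sigma_1(x))=K'(\sigma_2(x))$ for all $x\in E$, and that $[K'\sigma_1(E):K']\geq p^2$. Then $\sigma_1=\sigma_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:rank} and Lemma \ref{lem:prop}, there is $\lambda\neq0$ with $d\sigma_2(x)=\lambda\,d\sigma_1(x)$ for all $x$. Applying this to a product $xy$, we find
$$(\sigma_2(x)-\sigma_1(x))\,d\sigma_1(y)+(\sigma_2(y)-\sigma_1(y))\,d\sigma_1(x)=0.$$
Given $x$, choose $y$ with $d\sigma_1(y)\notin F'd\sigma_1(x)$. The equation then shows that $\sigma_2(x)=\sigma_1(x)$.
\end{proof}

\subsection{General extensions}
Every wide field $N$ lies at the top of an extension $N/KN^p$ to which Proposition \ref{prop:one} applies. The resulting homomorphisms fit together.

\begin{proposition}[Gluing]\label{prop:glue}
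Let $F/K$ and $F'/K'$ be algebraic extensions, and let $\varphi:\LL(F/K)\to\LL(F'/K')$ be an embedding. Assume that $\LL(F/K)$ contains a wide field. Then there is a homomorphism $\sigma:F\to F'$ such that
\begin{equation}\label{eq:glue}
\varphi(E)=\varphi(KN^p)\,\sigma(E)\qquad\text{whenever $N$ is wide and }KN^p\subset E\subset N.
\end{equation}
It is the only homomorphism with this property.
\end{proposition}
\begin{proof}
Let $N$ be wide and put $B=KN^p$. By Lemma \ref{lem:detect}, we can apply Proposition \ref{prop:one} to the restriction $\LL(N/B)\to\LL(\varphi(N)/\varphi(B))$ of $\varphi$. We obtain a homomorphism $\sigma_N:N\to\varphi(N)$ satisfying \eqref{eq:glue} for this $N$. It is unique by Lemma \ref{lem:unique}.

By Lemma \ref{lem:monotone}, every member of $\LL(F/K)$ containing a wide field is wide. So the wide fields form a directed system with union $F$. It remains to show that $\sigma_{N_1}$ restricts to $\sigma_N$ when $N\subset N_1$ are wide. We may assume that $N_1/N$ is minimal. Put $B_1=KN_1^p$. For $x\in N$, we have
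$$\varphi(B_1)\big(\sigma_{N_1}(x)\big)=\varphi\big(B_1(x)\big)=\varphi(B_1)\,\varphi\big(B(x)\big)=\varphi(B_1)\big(\sigma_N(x)\big).$$
The extension $N_1/B_1N$ is simple of exponent one, so it has degree at most $p$. Hence $[B_1N:B_1]\geq p^2$. It follows that $\varphi(B_1)\,\sigma_{N_1}(N)=\varphi(B_1N)$ has degree at least $p^2$ over $\varphi(B_1)$. Now apply Lemma \ref{lem:unique} to the extension $\varphi(N_1)/\varphi(B_1)$.
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be wide and put $B=KN^p$. Proposition \ref{prop:glue} gives a homomorphism $\sigma:F\to F'$, so $K'$ has characteristic $p$. By Lemma \ref{lem:detect}, we have $K'\varphi(N)^p\subset\varphi(B)$ and $[\varphi(N):\varphi(B)]=[N:B]$. In particular, $\varphi(N)$ is wide and $n(\varphi(N)/K')\geq n(N/K)$. The same argument for $\varphi^{-1}$ gives the reverse inequality. Hence $\varphi(B)=K'\varphi(N)^p$.

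Let $\sigma':F'\to F$ be the homomorphism attached to $\varphi^{-1}$. For $B\subset E\subset N$, equation \eqref{eq:glue} gives $\sigma(E)\subset\varphi(E)$ and $\sigma'(\varphi(E))\subset E$. For $x\in N$, it gives
$$B\big(\sigma'\sigma(x)\big)=\varphi^{-1}\big(\varphi(B)(\sigma(x))\big)=B(x).$$
By Lemma \ref{lem:unique}, the map $\sigma'\sigma$ is the identity on $N$, and hence on $F$. By symmetry, $\sigma$ and $\sigma'$ are inverse isomorphisms. The two inclusions above now show that $\sigma(E)=\varphi(E)$. Any isomorphism as in (1) satisfies \eqref{eq:glue}, so it equals $\sigma$.

For (2), choose a field $K\subset S\subset F\cap K^{1/p}$ of degree $p^3$ over $K$. Given $E\in\LL(F/K)$, the field $N=ES$ is wide because it contains $S$. Moreover, $KN^p=KE^p\subset E\subset N$. So (1) applies to every $E$, including $E=K$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:absolute} and \ref{cor:foliations}]
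Since $[K^{1/p}:K]=[K:K^p]\geq p^3$, Theorem \ref{thm:main}(2) applies to $K^{1/p^e}/K$ and to $\overline K/K$. An isomorphism $K\cong K'$ extends uniquely to the fields of $p^e$-th roots. This proves Corollary \ref{cor:absolute}.

If $F$ is the function field of $X$, then $[F:F^p]=p^{\dim X}$. Foliations are determined by their generic fibres, so Theorem \ref{thm:jacobson} identifies their poset with $\LL(F/F^p)^{\mathrm{op}}$. Now apply Theorem \ref{thm:main}(2).
\end{proof}

For purely inseparable extensions in a fixed characteristic, an embedding is the same as a map preserving composita, intersections and degrees. These maps also come from fields.

\begin{theorem}[Reconstruction of homomorphisms]\label{thm:hom}
Let $F/K$ and $F'/K'$ be purely inseparable extensions in characteristic $p$, with $[F\cap K^{1/p}:K]\geq p^3$. The formula $\varphi(E)=K'\sigma(E)$ defines a bijection between
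\begin{enumerate}
\item embeddings $\varphi:\LL(F/K)\to\LL(F'/K')$, and
\item homomorphisms $\sigma:F\to F'$ with $\sigma(K)\subset K'$ for which $K'\otimes_KF\to F'$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\sigma$ as in (2), the assignment $E\mapsto K'\otimes_KE$ preserves composita, intersections and degrees.

Conversely, let $\varphi$ be an embedding. Let $\sigma$ be given by Proposition \ref{prop:glue}, and choose $S$ as in the proof of Theorem \ref{thm:main}. Taking $N=ES$ in \eqref{eq:glue}, we find that $\varphi(E)=\varphi(KE^p)\,\sigma(E)$ for all $E$. For $E=K$, this says that $\sigma(K)\subset K'$. For $E\neq K$, we have $KE^p\neq E$, so induction on the degree gives $\varphi(E)=K'\sigma(E)$. Since $\varphi$ preserves degrees, the map $K'\otimes_KF\to F'$ is injective. Finally, any homomorphism inducing $\varphi$ satisfies \eqref{eq:glue}, so it equals $\sigma$.
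\end{proof}

\subsection{Sharpness and definability}
The following examples explain the hypotheses of Theorem \ref{thm:main}.

\begin{example}[Two generators]\label{ex:two}
Let $F=K(x,y)$ have exponent one and degree $p^2$ over $K$. Apart from $K$ and $F$, the intermediate fields are pairwise incomparable. There are exactly $|K|$ of them, since $K$ is infinite and the fields $K(x+cy)$ with $c\in K$ are distinct. So $\LL(F/K)$ remembers only the cardinality of $K$, and not even its characteristic.
\end{example}

\begin{example}[The ground field]\label{ex:socle}
This is a variant of Sweedler's non-modular extension \cite{Sw}. Let $F=\FF_p(z,w_1,w_2,a_1,a_2)$ be a rational function field. Write $Z=z^p$ and $W_i=w_i^p$, and put $K_1=\FF_p(Z,W_1,W_2,a_1,a_2)$. The derivation
$$D=\partial_Z+a_1\partial_{W_1}+a_2\partial_{W_2}$$
of $K_1$ satisfies $D^p=0$, so its kernel $K$ has index $p$. We have $KF^p=K_1$ and $[F:K_1]=p^3$, so $F$ is wide.

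The elements $1,a_1,a_2$ are linearly independent over $F^p$. Hence an element of $F^p$ which is killed by $D$ is killed by each of the three partial derivatives. Thus $K\cap F^p=K_1^p$, or equivalently $F\cap K^{1/p}=K_1$. Every intermediate field other than $K$ therefore contains $K_1$.

The automorphism $\rho$ of $F$ exchanging $a_1$ and $a_2$ preserves $K_1$. Its action on $\LL(F/K_1)$ extends to an automorphism $\varphi$ of $\LL(F/K)$. By Lemma \ref{lem:unique}, the only automorphism of $F$ which could induce $\varphi$ is $\rho$. But $\rho$ does not preserve $K$, since $W_1-a_1Z\in K$ and $W_1-a_2Z\notin K$.
\end{example}

We end by noting that the reconstruction carries over to first-order logic.

\begin{corollary}
Fix $p$ and $n\geq3$. There is an algorithm which turns each first-order sentence about pairs of fields into a sentence about posets, with the following property. For every extension $F/K$ of exponent one and degree $p^n$, the first sentence holds in $(F,K)$ if and only if the second holds in $\LL(F/K)$. In particular, the poset of fields between $\FF_p(x^p,y^p,z^p)$ and $\FF_p(x,y,z)$ has undecidable first-order theory.
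\end{corollary}
\begin{proof}
These extensions are the models of a finitely axiomatised theory $T$. Every intermediate field has $n$ generators, so $\LL(F/K)$ is uniformly interpretable in $(F,K)$, and its formation commutes with ultrapowers.

Suppose that two models of $T$ have elementarily equivalent posets. By the Keisler--Shelah theorem, the posets have isomorphic ultrapowers. By Theorem \ref{thm:main}(2), so do the models, which are therefore elementarily equivalent. By compactness, every sentence is then equivalent modulo $T$ to a sentence about the poset. We can find one by enumerating proofs from $T$.

The last assertion follows because function fields of positive characteristic have undecidable first-order theory \cite{ES}.
\end{proof}

\end{document}
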